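\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Div}{\mathrm{div}\,}
\newcommand{\curl}{\mathrm{curl}\,}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ul}{\mathrm{uloc}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}
\title{On global well-posedness of the three-dimensional Smagorinsky model with non-decaying data}
\author{Claude}
\date{Autonomous unpublished manuscript}
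\maketitle

\begin{abstract}
We study the Smagorinsky model, and more generally Ladyzhenskaya's models with growth exponent $p\geq3$, on $\R^3$ with data of infinite energy. By an induction in which the radius of the local energy estimate doubles at each time step, we construct a global solution, with the canonical pressure, for every solenoidal datum such that
$$
\sup_{B}\ \limsup_{R\to\infty}\fint_{RB}|u_0|^2dx<\infty,
$$
where $B$ ranges over all balls. This covers all bounded data, all of $L^2_{\ul}$, and almost every realization of a homogeneous random field with finite mean energy. No smallness, decay or symmetry is assumed. With positive molecular viscosity, the Smagorinsky model is globally well-posed in $L^2_{\ul}(\R^3)$.
\end{abstract}

\section{Introduction}

The subject of this paper is the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{aligned}
&u_t+\Div(u\otimes u)-\Div S(Du)+\nabla\Pi=0,\quad \Div u=0,\\
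&u|_{t=0}=u_0,
\end{aligned}\right.
\end{equation}
in $\R^3\times(0,\infty)$. The unknowns are the velocity $u$ and the pressure $\Pi$, and $Du$ is the symmetric part of $\nabla u$. The basic example of a stress is
\begin{equation}\label{model}
S(X)=(\nu_0+\nu_1|X|^{p-2})X,\qquad \nu_0\geq0,\quad \nu_1>0.
\end{equation}
The choice $p=2$ gives the Navier-Stokes equations, and $p=3$ gives Smagorinsky's model \cite{Sm}, the classical model of large eddy simulation. The analysis of the whole family began with Ladyzhenskaya \cite{La}. We allow any continuous map $S$ of the symmetric matrices into themselves with
\begin{equation}\label{S1}
S(X):X\geq c_0|X|^p,\quad |S(X)|\leq c_1(1+|X|^{p-1}),\quad (S(X)-S(Y)):(X-Y)\geq0 .
\end{equation}
For uniqueness we also require, with $K=1+|X|+|Y|$,
\begin{equation}\label{S2}
(S(X)-S(Y)):(X-Y)\geq c_2K^{p-2}|X-Y|^2,\quad |S(X)-S(Y)|\leq c_3K^{p-2}|X-Y|.
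\end{equation}
The $c_i$ are positive constants. The stress \eqref{model} satisfies \eqref{S1} for $p\geq2$, and also \eqref{S2} if $\nu_0>0$.

Our data do not decay at infinity. Then \eqref{eq} has spurious solutions such as $u=a(t)$, $\Pi=-a'(t)\cdot x$. As usual, they are excluded by requiring
\begin{equation}\label{press}
\nabla\Pi=\nabla\partial_i\partial_j(-\Delta)^{-1}\big(u_iu_j-S_{ij}(Du)\big).
\end{equation}
The precise notion of solution is given in Definition \ref{defi}. The total energy being infinite, we work with its local version. For a ball $B$, an interval $I=[t_1,t_2]$ and $\psi\in C_c^\infty(\R^3)$, put
\begin{align}
\cA(B;I)&=\sup_{t\in I}\fint_B|u(t)|^2dx+\int_I\fint_B|Du|^p\,dxdt,\label{A}\\
\Phi(\psi;I)&=\frac12\int\big(|u(t_2)|^2-|u(t_1)|^2\big)\psi\,dx+\int_I\int S(Du):Du\,\psi\,dxdt.\label{Phi}
\end{align}
Thus $\Phi(\psi;I)$ is the energy that flows during $I$ into the region described by $\psi$. We also write $\|f\|_{L^2_\ul}=\sup_x\|f\|_{L^2(B(x,1))}$.

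For data of finite energy, the existence theory of \eqref{eq} is classical \cite{La,Li,MNRR}. See Pokorn\'y \cite{Po} for the whole space, and Wolf \cite{Wo} and Diening, R\r{u}\v{z}i\v{c}ka and Wolf \cite{DRW} for small $p$. Infinite energy has mainly been studied for $p=2$. In the plane, bounded data give global solutions by a theorem of Giga, Matsui and Sawada \cite{GMS}, and polynomial bounds are due to Zelik \cite{Ze} and Gallay \cite{Ga}. These results use the maximum principle for the vorticity, which is not available in three dimensions.

In $\R^3$, Lemari\'e-Rieusset \cite{LR} (see also \cite{KS}) constructed Navier-Stokes flows for $u_0\in L^2_\ul$ on a short time interval. They are global if
\begin{equation}\label{E2}
\lim_{|x|\to\infty}\int_{B(x,1)}|u_0|^2=0 .
\end{equation}
Kwon and Tsai \cite{KT} treated non-decaying data whose local oscillation decays. After \cite{BT1,FL}, Bradshaw, Kukavica and Tsai \cite{BKT} proved global existence under the condition
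\begin{equation}\label{BKT}
\lim_{R\to\infty}R^{-2}\int_{B(0,R)}|u_0|^2=0 .
\end{equation}
Vishik and Fursikov \cite{VF} constructed homogeneous statistical solutions, which give no information about a prescribed datum. A general bounded field has energy of order $R^3$ in $B(0,R)$, and global existence for such data is a well-known open problem \cite{BT1,BT2}.

The obstacle is that energy from arbitrarily distant regions might gather in a bounded set in finite time. This concerns large scales, so it is not removed by good local regularity. To our knowledge, the problem has been open for \eqref{eq}, \eqref{model}, \eqref{press} for every value of $p$. We solve it for all $p\geq3$. The Smagorinsky exponent is the critical case.

From now on $p\geq3$ and \eqref{S1} holds. Set
$$
b=\frac{3p}{5p-6}\in(0,1],\qquad \kappa=\frac{2}{p^2},
$$
and note that $b=1$ exactly when $p=3$. We begin with an estimate of the flux at a scale $R$ by the energy at a smaller scale $s$.

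\begin{prop}\label{flux}
Let $u$ be a solution of \eqref{eq}, let $I$ be an interval of length at most $\tau\leq1$, and let $1\leq s\leq R$. Assume that
\begin{equation}\label{fluxhyp}
\cA(B(y,\sigma);I)\leq N\qquad\text{for all } y\in B(x,2R),\ \sigma\geq3s .
\end{equation}
Then every $\psi\in C_c^\infty(B(x,2R))$ with $|\psi|\leq1$ and $|\nabla\psi|\leq2/R$ satisfies
\begin{equation}\label{fluxest}
R^{-3}|\Phi(\psi;I)|\leq C_N\,\tau^{\kappa}\Big(\frac{s^b}{R}+\frac1s\Big),
\end{equation}
where $C_N\geq1$ depends only on $N$, $p$ and $c_1$.
\end{prop}

For $f\in L^2_\loc(\R^3)$ we define the macroscopic energy density
$$
\cE(f)=\sup_B\ \limsup_{R\to\infty}\fint_{RB}|f|^2dx ,
$$
where $B$ ranges over all balls and $RB=\{Rx:x\in B\}$. The main theorem reads as follows.

\begin{theorem}\label{exist}
Let $u_0\in L^2_\loc(\R^3)$ be divergence free with $\cE(u_0)<\infty$. Then \eqref{eq} has a global solution $u$ with the following properties.
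\begin{enumerate}[(1)]
\item For every $t>0$ and $\varphi\in C_c^\infty(\R^3)$,
\begin{equation}\label{macro}
\lim_{R\to\infty}R^{-3}\,\Phi(\varphi(\cdot/R);[0,t])=0 .
\end{equation}
In particular, $\cE(u(t))\leq\cE(u_0)$.
\item If $\|u_0\|_{L^2_\ul}\leq M$, then for every $T>0$,
\begin{equation}\label{growth}
\sup_{x\in\R^3}\ \sup_{R\geq\rho(T)}\cA(B(x,R);[0,T])\leq C,\qquad
\rho(T)=\begin{cases}e^{CT},&p=3,\\[2pt] C(1+T)^{\frac{5p-6}{2p-6}},&p>3,\end{cases}
\end{equation}
where $C$ depends only on $M$, $p$, $c_0$ and $c_1$.
\end{enumerate}
\end{theorem}

We call a solution \emph{uniformly local} if $\sup_x\cA(B(x,1);[0,T])<\infty$ for every $T$. The solutions in part (2) are of this kind.

\begin{theorem}\label{unique}
Let $3\leq p<10/3$ and assume \eqref{S2} as well. Every divergence free $u_0\in L^2_\ul(\R^3)$ gives rise to exactly one uniformly local global solution. If $u,v$ are two such solutions whose data have $L^2_\ul$ norm at most $M$, then for all $m\in\Z^3$ and $T>0$,
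\begin{equation}\label{stab}
\sup_{0\leq t\leq T}\|u(t)-v(t)\|_{L^2(B(m,1))}\leq C_{M,T}\sum_{n\in\Z^3}\frac{\|u_0-v_0\|_{L^2(B(n,1))}}{(1+|m-n|)^{4}} .
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{unique}, and in particular for the Smagorinsky model with $\nu_0>0$, the following hold.
\begin{enumerate}[(1)]
\item The maps $u_0\mapsto u(t)$ form a semigroup on the solenoidal fields of $L^2_\ul$ and are Lipschitz on bounded sets.
\item If $u_0$ is almost periodic in the sense of Stepanov, meaning that its translates are precompact in $L^2_\ul$, then so is $u(t)$ for every $t>0$.
\item If two data of norm at most $M$ agree on $B(0,L)$, $L\geq1$, then
$$\|u(t)-v(t)\|_{L^2(B(x,1))}\leq C_{M,T}/L\qquad\text{for } t\leq T,\ |x|\leq L/2 .$$
\end{enumerate}
\end{corollary}

Since $v_0$ may be periodic, the last statement gives the convergence of flows in large periodic boxes, with a rate.

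\begin{remark}
We have $\cE(u_0)\leq C\|u_0\|_{L^2_\ul}^2$. Moreover $\cE(u_0)=0$ whenever $\int_{B(0,R)}|u_0|^2=o(R^3)$, which allows a full power of $R$ more than \eqref{BKT}. If $u_0$ is a homogeneous random field with $\mathbb E|u_0(0)|^2<\infty$, then almost surely $|u_0(R\,\cdot)|^2$ converges weakly in $L^1_\loc$ to a finite constant, by the ergodic theorem \cite[Chapter 7]{JKO}. So Theorem \ref{exist} applies to almost every realization, even when it does not belong to $L^2_\ul$.
\end{remark}

\begin{remark}
The proof does not cover $p<3$, where $b>1$, and it leaves the Navier-Stokes case open. We do not claim that the rates in \eqref{growth} are optimal, and we prove uniqueness only in the range stated.
\end{remark}

Let us explain the argument. The usual route to global bounds \cite{Ze,BT1,BKT} is to estimate the energy at a single large scale $R$ and to show that the estimate survives for a time which tends to infinity with $R$. This is the case $s=R$ of \eqref{fluxest}, and it succeeds for $p>3$. For $p=3$ the main term is then independent of $R$, and one obtains only a fixed lifespan. Restarting does not help: each restart multiplies the energy bound by a constant, so the successive lifespans are summable.

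We therefore never restart. During the $j$-th time step we control only balls of radius $R\geq2^j$, and we integrate their energy balance from time zero. At an earlier step $i$, the energy was under control at the smaller scale $s=2^{i-j}R$. By \eqref{fluxest}, that step contributes at most $C_N\tau^\kappa(2^{i-j}+2^{-i})$. The sum over $i$ is bounded independently of $j$, so the same energy bound and the same step length serve for all steps.

Several ingredients come from earlier work. Dyadic induction on a local energy inequality goes back to Caffarelli, Kohn and Nirenberg \cite{CKN}, where it runs towards small scales. Radii that depend on time were used by Fritz and Dobrushin \cite{FD} for infinite particle systems, and radii that grow with the distance from the origin appear in \cite{BKT}. The splitting of the pressure follows \cite{LR,KS}, the localized monotonicity argument is of the type used in \cite{Wo}, and the treatment of the far pressure as a lattice convolution is as in \cite{BT2}.

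Section \ref{sec2} contains the definition of solutions and some auxiliary lemmas. Proposition \ref{flux} is proved in Section \ref{sec3}. Section \ref{sec4} carries out the induction and proves Theorem \ref{exist}. Uniqueness and its consequences are treated in Section \ref{sec5}.

{\bf Notations:} $B(x,R)$ is the open ball with center $x$ and radius $R$, $B(R)=B(0,R)$, and $\fint$ denotes an average. We write $p'=p/(p-1)$, so that $2p'\leq p$, and $(\Div F)_i=\partial_jF_{ij}$. Local spaces in $(x,t)$ refer to $\R^3\times[0,\infty)$. We fix $\chi\in C_c^\infty(B(2))$ with $0\leq\chi\leq1$, $|\nabla\chi|\leq2$ and $\chi=1$ on $B(1)$, and put $\chi_s=\chi(\cdot/s)$. Constants may always depend on $p$ and the $c_i$.

\section{Preliminaries}\label{sec2}

We first give a meaning to \eqref{press}. Let $\Gamma(x)=1/(4\pi|x|)$. For $s>0$ and a matrix field $F$ with $(1+|x|)^{-4}F\in L^1$, define
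$$
\cN_sF=\partial_i\partial_j\big((\chi_s\Gamma)*F_{ij}\big),\qquad
\cG_sF=\big(\nabla\partial_i\partial_j((1-\chi_s)\Gamma)\big)*F_{ij}.
$$
The sum $\nabla\cN_sF+\cG_sF$ is a gradient. It does not depend on $s$, because $(\chi_s-\chi_{s'})\Gamma\in C_c^\infty$.

We have $-\Delta(\chi_s\Gamma)=\delta-\eta_s$, where $\eta_s=s^{-3}\eta(\cdot/s)$ and $\eta\in C_c^\infty$. Hence $\cN_sF=\partial_i\partial_j(-\Delta)^{-1}(F_{ij}-\eta_s*F_{ij})$ for $F\in L^q$, $1<q<\infty$. The kernel of $\cN_s$ is supported in $B(2s)$, so the Calder\'on-Zygmund theorem gives
\begin{equation}\label{near}
\|\cN_sF\|_{L^q(B(y,s))}\leq C_q\|F\|_{L^q(B(y,3s))},\qquad 1<q<\infty .
\end{equation}
The kernel of $\cG_s$ is bounded by $C(s+|x|)^{-4}$. Summing over dyadic shells, we get
\begin{equation}\label{far}
\sup_{B(y,s)}|\cG_sF|\leq\frac Cs\sum_{k\geq0}2^{-k}\fint_{B(y,3\cdot2^ks)}|F| .
\end{equation}

\begin{definition}\label{defi}
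A vector field $u$ is a global solution of \eqref{eq} if
\begin{enumerate}[(1)]
\item $u\in C([0,\infty);L^2_\loc)\cap L^p_\loc([0,\infty);W^{1,p}_\loc)$, $\Div u=0$ and $u(0)=u_0$;
\item $\sup_{R\geq1}\cA(B(R);[0,T])<\infty$ for every $T>0$;
\item with $F=u\otimes u-S(Du)$, in the sense of distributions,
\begin{equation}\label{weak}
u_t+\Div F+\nabla\cN_1F+\cG_1F=0 .
\end{equation}
\end{enumerate}
\end{definition}

\begin{lemma}\label{GN}
Let $B$ be a ball of radius $\sigma$ and $u\in W^{1,p}(B)$. Put $e=\fint_B|u|^2$ and $d=\fint_B|Du|^p$. Then, for $2<q\leq p$,
\begin{equation}\label{gn}
\fint_B|u|^q\leq C\,e^{\frac{q-b(q-2)}2}\big(\sigma d^{1/p}+e^{1/2}\big)^{b(q-2)} .
\end{equation}
\end{lemma}
\begin{proof}
By scaling we may take $\sigma=1$. Korn's inequality gives
\begin{equation}\label{korn}
\|u\|_{W^{1,p}(B)}\leq C\big(\|Du\|_{L^p(B)}+\|u\|_{L^2(B)}\big).
\end{equation}
The Gagliardo-Nirenberg inequality states that $\|u\|_{L^q}\leq C\|u\|_{L^2}^{1-a}\|u\|_{W^{1,p}}^a$, where $\frac1q=a(\frac1p-\frac13)+\frac{1-a}2$. This relation means $qa=b(q-2)$, and in particular $0<a<1$.
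\end{proof}

We state the local energy equality for a general stress $\Sigma$, since it will also be applied to a weak limit.

\begin{lemma}\label{energy}
Let $u$ be divergence free, let $\Sigma$ be a symmetric matrix field, and suppose that for every $T$,
\begin{equation}\label{class}
\sup_{R\geq1}\Big\{\operatorname*{ess\,sup}_{0<t<T}\fint_{B(R)}|u|^2+\int_0^T\fint_{B(R)}\big(|Du|^p+|\Sigma|^{p'}\big)\Big\}<\infty .
\end{equation}
Assume that \eqref{weak} holds with $F=u\otimes u-\Sigma$. Then, for every ball $B$,
\begin{equation}\label{spaces}
\begin{gathered}
u\in L^p(0,T;W^{1,p}(B)),\qquad u_t\in L^{p'}(0,T;W^{-1,p'}(B)),\\
F,\ \cN_1F,\ \cG_1F\in L^{p'}(B\times(0,T)),
\end{gathered}
\end{equation}
with norms controlled by $B$, $T$ and the quantity in \eqref{class}. Moreover $u\in C([0,\infty);L^2_\loc)$, and for all $s>0$, $\psi\in C_c^\infty(\R^3)$ and $I=[t_1,t_2]\subset[0,\infty)$,
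\begin{align}
&\frac12\int|u|^2\psi\,\Big|_{t_1}^{t_2}+\int_I\int\Sigma:Du\,\psi\nonumber\\
&\qquad=\int_I\int\Big(\frac12|u|^2u-\Sigma u+(\cN_sF)u\Big)\cdot\nabla\psi-\int_I\int\cG_sF\cdot u\,\psi .\label{lee}
\end{align}
\end{lemma}
\begin{proof}
The bound on $u$ follows from \eqref{korn}. Since $2p'\leq p$, it gives the bound on $F$, and \eqref{near} gives the bound on $\cN_sF$. By \eqref{class}, the functions $t\mapsto\fint_{B(R)}|F|$ are bounded in $L^{p'}(0,T)$ uniformly in $R\geq1$. So \eqref{far} bounds $\cG_sF$ in $L^{p'}(0,T;L^\infty(B))$. The bound on $u_t$ now follows from \eqref{weak}.

A function in $L^p(0,T;W_0^{1,p}(B))$ with time derivative in the dual space is continuous with values in $L^2(B)$, and the product rule holds for two such functions \cite{Li}. We apply this to $\psi u$ and $\zeta u$, where $\zeta$ is a cut-off equal to $1$ near the support of $\psi$. Thus $\psi u$ is an admissible test function in \eqref{weak}, in which the index $1$ may be replaced by $s$. Using $\Div u=0$, we obtain \eqref{lee}.
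\end{proof}

For a solution and $\Sigma=S(Du)$, the left side of \eqref{lee} is $\Phi(\psi;I)$. Our approximate solutions will be periodic.

\begin{lemma}\label{periodic}
If $u_0\in L^2_\loc$ is divergence free and periodic with respect to a cubic lattice, then \eqref{eq} has a global solution with the same periods.
\end{lemma}
\begin{proof}
The classical theorem of Ladyzhenskaya and Lions \cite{La,Li} provides, on the torus, a field $u\in C([0,\infty);L^2)\cap L^p_\loc([0,\infty);W^{1,p})$ that satisfies the equation against periodic solenoidal test functions. Only \eqref{S1} is needed for this. Indeed, the Fourier-Galerkin approximations are bounded by the energy identity and converge in $L^p$ by the Aubin-Lions lemma, and the stress is identified as in Step 2 of Section \ref{sec4}, with $\psi=1$.

The periodic pressure gradient is obtained from $F_{ij}$ by the Fourier multiplier $-\mathrm i\,\xi\,\xi_i\xi_j/|\xi|^2$, taken to be zero at $\xi=0$. The kernel of $\nabla\cN_1+\cG_1$ is the sum of a compactly supported distribution and an integrable function. Its Fourier transform is therefore continuous, and it equals this multiplier. Hence \eqref{weak} holds. Condition (2) of Definition \ref{defi} follows from periodicity.
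\end{proof}

Given $r\geq1$, $0\leq\varepsilon\leq1$ and $E>0$, we say that $f$ has property $(r,\varepsilon,E)$ if
\begin{equation}\label{property}
\fint_{B(x,R)}|f|^2\leq E\qquad\text{whenever } R\geq r+\varepsilon|x| .
\end{equation}
A field with $\|f\|_{L^2_\ul}\leq M$ has property $(1,0,CM^2)$.

\begin{lemma}\label{data}
Let $u_0\in L^2_\loc$ be divergence free.
\begin{enumerate}[(1)]
\item If $\cE(u_0)<\infty$, then for each $\varepsilon\in(0,1]$ there is $r_\varepsilon\geq1$ such that $u_0$ has property $(r_\varepsilon,\varepsilon,8\cE(u_0)+1)$.
\item For each $L\geq1$ there is a divergence free, $8L$-periodic field $u_{0,L}\in L^2_\loc$ equal to $u_0$ on $B(L)$, such that the following holds. Whenever $u_0$ has property $(r,\varepsilon,E)$ and $L\geq r$, the field $u_{0,L}$ has property $(r,\varepsilon,CE)$, with an absolute constant $C$.
\end{enumerate}
\end{lemma}
\begin{proof}
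(1) Cover the closure of $B(1/\varepsilon)$ by finitely many balls $B(z_l,1)$. If $R\geq\varepsilon|x|$, then $x/R$ lies in one of them, and $B(x,R)\subset RB(z_l,2)$. Hence
$$
\fint_{B(x,R)}|u_0|^2\leq8\max_l\fint_{RB(z_l,2)}|u_0|^2 ,
$$
which is at most $8\cE(u_0)+1$ for all large $R$.

(2) We use the regularized Poincar\'e operator, as in \cite{CM}. Choose $\theta\in C_c^\infty(B(L))$ with $0\leq\theta\leq CL^{-3}$ and $\int\theta=1$. For $x\in B(2L)$ put
$$
V(x)=\int\theta(a)\int_0^1t\,u_0(a+t(x-a))\times(x-a)\,dt\,da .
$$
For smooth $u_0$, Poincar\'e's formula gives $\curl V=u_0$. The substitutions $y=a+t(x-a)$ and $\lambda=1/(1-t)$ yield
$$
|V(x)|\leq\int_{B(2L)}|u_0(y)|\,|x-y|\int_1^\infty\lambda^2\theta(x-\lambda(x-y))\,d\lambda\,dy
\leq C\int_{B(2L)}\frac{|u_0(y)|}{|x-y|^2}\,dy,
$$
because $\lambda|x-y|\leq3L$ on the support of the integrand. By mollification, both facts extend to $u_0\in L^2_\loc$. Define
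$$
v=\curl(\chi_LV)=\chi_Lu_0+\nabla\chi_L\times V,\qquad u_{0,L}=\sum_{m\in\Z^3}v(\cdot-8Lm).
$$
With $f=|u_0|1_{B(2L)}$ and $h(z)=L^{-1}|z|^{-2}1_{B(4L)}(z)$, we have $|v|\leq f+Ch*f$ and $\|h\|_{L^1}\leq C$.

Now let $u_0$ have property $(r,\varepsilon,E)$ with $r\leq L$, and put $\sigma=r+\varepsilon L\leq2L$. A ball of radius $\sigma$ that contains a point $y\in B(2L)$ lies in $B(y,2\sigma)$, and $2\sigma\geq r+\varepsilon|y|$. So the mean of $f^2$ over every ball of radius $\sigma$ is at most $8E$. By Minkowski's inequality, the same holds for $|v|^2$ with the bound $CE$. Such a ball meets a bounded number of the translates of $B(2L)$. A covering argument then gives
$$
\fint_{B(x,R)}|u_{0,L}|^2\leq CE\qquad\text{for all } x\in\R^3,\ R\geq\sigma/2 .
$$
Finally, let $R\geq r+\varepsilon|x|$. If $B(x,R)\subset B(L)$, we use $u_{0,L}=u_0$. Otherwise $L\leq|x|+R$, so $\sigma\leq r+\varepsilon|x|+\varepsilon R\leq2R$, and the last estimate applies.
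\end{proof}

\section{Proof of Proposition \ref{flux}}\label{sec3}

We use \eqref{lee} with the pressure split at the inner scale $s$. Cover $B(x,2R)$ by at most $C(R/s)^3$ balls $B=B(y,s)$ with $y\in B(x,2R)$. Write $S=S(Du)$. Since $|\nabla\psi|\leq2/R$ and $|\psi|\leq1$, it suffices to prove for each of these balls that
\begin{align}
\int_I\fint_B\big(|u|^3+|S||u|+|\cN_sF||u|\big)&\leq C_N\tau^\kappa s^b,\label{3.1}\\
\int_I\fint_B|\cG_sF||u|&\leq C_N\tau^\kappa s^{-1}.\label{3.2}
\end{align}

Let $B^*=B(y,3s)$ and $d(t)=\fint_{B^*}|Du(t)|^p$. Let $q=3$ or $q=p$. Then $b(q-2)\leq p-2$. Since $s\geq1$, Lemma \ref{GN} and \eqref{fluxhyp} give
$$
\fint_{B^*}|u(t)|^q\leq C_Ns^{b(q-2)}(1+d(t))^{1-\frac2p}\qquad\text{for a.e. }t\in I .
$$
As $\int_I(1+d)\,dt\leq1+N$, H\"older's inequality in time yields
\begin{equation}\label{3.3}
\int_I\fint_{B^*}|u|^3\leq C_Ns^b\tau^{2/p},\qquad \int_I\fint_{B^*}|u|^p\leq C_Ns^{b(p-2)}\tau^{2/p}.
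\end{equation}
By \eqref{S1} and \eqref{fluxhyp}, we also have
\begin{equation}\label{3.4}
\int_I\fint_{B(y,\sigma)}|S|^{p'}\leq C(1+N)\qquad\text{for all }\sigma\geq3s .
\end{equation}
Apply \eqref{near} to $u\otimes u$ with $q=3/2$, and to $S$ with $q=p'$. The left side of \eqref{3.1} is then at most
\begin{align*}
&C\int_I\fint_{B^*}|u|^3+C\Big(\int_I\fint_{B^*}|S|^{p'}\Big)^{1/p'}\Big(\int_I\fint_{B^*}|u|^p\Big)^{1/p}\\
&\qquad\leq C_N\big(s^b\tau^{2/p}+s^{b(p-2)/p}\tau^{2/p^2}\big)\leq C_N\tau^\kappa s^b .
\end{align*}
This is \eqref{3.1}.

For $\sigma\geq3s$, it follows from \eqref{fluxhyp} and \eqref{3.4} that
$$
\int_I\fint_{B(y,\sigma)}|F|\leq\tau N+C\tau^{1/p}(1+N)^{1/p'}\leq C_N\tau^\kappa .
$$
Inserting this in \eqref{far}, we find $\int_I\sup_B|\cG_sF|\,dt\leq C_N\tau^\kappa/s$. Since $\fint_B|u(t)|\leq CN^{1/2}$ on $I$, we obtain \eqref{3.2}. Multiplying \eqref{3.1} and \eqref{3.2} by $|B|$ and summing over the covering proves \eqref{fluxest}. \qed

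\section{Induction over scales and proof of Theorem \ref{exist}}\label{sec4}

The next proposition is the central step. Periodicity is used only to justify a continuity argument, and no constant depends on the period.

\begin{prop}\label{induction}
For every $E>0$ there are $N\geq1$ and $\tau\in(0,1]$ such that the following holds. Let $u$ be a spatially periodic solution whose datum has property $(r,\varepsilon,E)$. Then, for every integer $j\geq0$ with $2^j\varepsilon\leq1$,
\begin{equation}\label{ind}
\cA(B(x,R);[0,(j+1)\tau])\leq N\qquad\text{whenever }R\geq2^j(r+\varepsilon|x|).
\end{equation}
If $p>3$, $r=1$ and $\varepsilon=0$, then also, for every $T\geq1$,
\begin{equation}\label{poly}
\cA(B(x,R);[0,T])\leq N\qquad\text{whenever }R\geq(C_ET)^{1/(1-b)} .
\end{equation}
\end{prop}
\begin{proof}
Put $\ell(x)=r+\varepsilon|x|$. We say that $B(x,R)$ has \emph{level} $j$ if $R\geq2^j\ell(x)$; such a ball also has every lower level. Define
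$$
N_j(t)=\sup\{\cA(B;[0,t]):\ B\text{ has level }j\}.
$$
For a periodic function $g$, the mean of $|g|$ over any ball of radius at least $1$ is bounded by a fixed multiple of its integral over one cell. We apply this to $|u(t)|^2-|u(t')|^2$ and to $\int_t^{t'}|Du|^p$. It follows that the functions $t\mapsto\cA(B;[0,t])$ are equicontinuous on bounded intervals. Hence $N_j$ is finite and continuous.

Let $B=B(x,R)$ have level $0$, and put $\psi=\chi_R(\cdot-x)$. By \eqref{Phi}, \eqref{S1} and \eqref{property},
$$
\frac12\int_B|u(t')|^2+c_0\int_0^{t'}\int_B|Du|^p\leq4|B|E+|\Phi(\psi;[0,t'])| .
$$
So there is $C_0\geq1$, depending only on $c_0$, with
\begin{equation}\label{base}
\cA(B;[0,t])\leq C_0E+C_0\sup_{t'\leq t}R^{-3}|\Phi(\psi;[0,t'])| .
\end{equation}
We now fix $N=C_0E+2$, take $C_N$ from Proposition \ref{flux}, and choose $\tau\in(0,1]$ so that
\begin{equation}\label{tau}
4C_0C_N\tau^\kappa\leq1 .
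\end{equation}

We claim that
\begin{equation}\label{claim}
N_j((j+1)\tau)\leq N-1\qquad\text{whenever }2^j\varepsilon\leq1 .
\end{equation}
Fix such a $j$ and assume \eqref{claim} for all smaller indices. Then $N_j(j\tau)\leq N-1$. Indeed, $N_0(0)\leq E$, while $N_j(j\tau)\leq N_{j-1}(j\tau)$ for $j\geq1$. By continuity, it is enough to show that for $t\in[j\tau,(j+1)\tau]$,
\begin{equation}\label{boot}
N_j(t)\leq N\quad\Longrightarrow\quad N_j(t)\leq N-1 .
\end{equation}

Suppose that $N_j(t)\leq N$. Let $B(x,R)$ have level $j$, and let $t'\leq t$. For $0\leq i\leq j$, put
$$
I_i=[0,t']\cap[i\tau,(i+1)\tau],\qquad s_i=2^{i-j}R,
$$
and discard the empty intervals. Since $R\geq2^j$, we have $2^i\leq s_i\leq R$. For $y\in B(x,2R)$, the condition $\varepsilon\leq2^{-j}$ gives
$$
2^i\ell(y)\leq2^i\ell(x)+2^{i+1}\varepsilon R\leq3s_i .
$$
Thus every ball $B(y,\sigma)$ with $y\in B(x,2R)$ and $\sigma\geq3s_i$ has level $i$. It satisfies $\cA(B(y,\sigma);I_i)\leq N$, by the induction hypothesis if $i<j$, and by the assumption $N_j(t)\leq N$ if $i=j$. We may therefore apply Proposition \ref{flux} on $I_i$ with $s=s_i$. Since $s_i^b\leq s_i$ and $\Phi$ is additive in the interval,
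$$
R^{-3}|\Phi(\psi;[0,t'])|\leq C_N\tau^\kappa\sum_{i=0}^j\big(2^{i-j}+2^{-i}\big)\leq4C_N\tau^\kappa .
$$
By \eqref{base} and \eqref{tau}, we get $\cA(B(x,R);[0,t])\leq C_0E+1=N-1$. This proves \eqref{boot}, hence \eqref{claim} and \eqref{ind}.

For \eqref{poly}, put $\rho=(4C_0C_NT)^{1/(1-b)}\geq1$. Let $N_*(t)$ be the supremum of $\cA(B;[0,t])$ over all balls of radius at least $\rho$. It is continuous, and $N_*(0)\leq E$. Suppose that $N_*(t)\leq N$ for some $t\leq T$. For $t'\leq t$, split $[0,t']$ into at most $2T$ intervals of length at most $1$, and use Proposition \ref{flux} with $s=R\geq\rho$. This gives
$$
R^{-3}|\Phi(\psi;[0,t'])|\leq2TC_N\big(R^{b-1}+R^{-1}\big)\leq4TC_N\rho^{b-1}=1/C_0 .
$$
Hence $N_*(t)\leq N-1$ by \eqref{base}, and \eqref{poly} follows by continuity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
Let $u_{0,L}$ be given by Lemma \ref{data}, and let $u_L$ be a periodic solution with this datum. Put $F_L=u_L\otimes u_L-S(Du_L)$.

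\emph{Step 1: compactness.}
By Lemma \ref{data}, there is $E$, depending only on $\cE(u_0)$, such that $u_{0,L}$ has property $(r_\varepsilon,\varepsilon,E)$ for all $\varepsilon\in(0,1]$ and $L\geq r_\varepsilon$. Let $N$ and $\tau$ be the corresponding constants of Proposition \ref{induction}. They do not depend on $\varepsilon$.

Given $T$, take $j=\lfloor T/\tau\rfloor$ and $\varepsilon=2^{-j}$. For $L\geq r_\varepsilon$, estimate \eqref{ind} shows that $u_L$ satisfies $\cA(B(R);[0,T])\leq N$ for all $R\geq2^jr_\varepsilon$. So $(u_L,S(Du_L))$ obeys \eqref{class} uniformly for large $L$, and the norms in \eqref{spaces} are uniformly bounded. By the Aubin-Lions lemma, the Arzel\`a-Ascoli theorem and a diagonal argument, there is a sequence $L\to\infty$ along which
\begin{gather*}
u_L\to u\ \text{ in }L^p_\loc,\qquad \nabla u_L\rightharpoonup\nabla u\ \text{ in }L^p_\loc,\qquad S(Du_L)\rightharpoonup\Sigma\ \text{ in }L^{p'}_\loc,\\
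u_L(t)\to u(t)\ \text{ in }L^2_\loc(\R^3),\ \text{ weakly for every }t\geq0\text{ and strongly for a.e. }t .
\end{gather*}
In particular $u(0)=u_0$. By lower semicontinuity, $(u,\Sigma)$ satisfies \eqref{class}.

Put $F=u\otimes u-\Sigma$. Then $F_L\rightharpoonup F$ and, by \eqref{near}, $\cN_1F_L\rightharpoonup\cN_1F$ in $L^{p'}_\loc$. By \eqref{far} and \eqref{class}, the part of $F_L$ outside $B(\rho)$ contributes $O(1/\rho)$ to the norm of $\cG_1F_L$ in $L^{p'}(0,T;L^\infty(B))$, for each fixed ball $B$ and uniformly in $L$. The same is true of $F$. Hence $\cG_1F_L\rightharpoonup\cG_1F$ in $L^{p'}_\loc$. Thus \eqref{weak} holds, and Lemma \ref{energy} applies to $(u,\Sigma)$.

\emph{Step 2: identification of the stress.}
Fix $0\leq\psi\in C_c^\infty(\R^3)$ and a time $t$ at which $u_L(t)$ converges strongly. Write \eqref{lee} on $[0,t]$ with $s=1$, both for $u_L$ and for $(u,\Sigma)$. The cubic term converges because $p\geq3$. Each other term on the right pairs a weakly convergent sequence in $L^{p'}_\loc$ with $u_L$, which converges strongly in $L^p_\loc$. The terms at times $0$ and $t$ converge as well. Therefore
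$$
\int_0^t\int S(Du_L):Du_L\,\psi\longrightarrow\int_0^t\int\Sigma:Du\,\psi .
$$
By monotonicity, for every symmetric $X\in L^p_\loc$,
$$
0\leq\lim_{L\to\infty}\int_0^t\int(S(Du_L)-S(X)):(Du_L-X)\psi=\int_0^t\int(\Sigma-S(X)):(Du-X)\psi .
$$
Take $X=Du\mp\lambda Y$ with $Y$ bounded and symmetric, divide by $\lambda$, and let $\lambda\downarrow0$. Dominated convergence gives $\int_0^t\int(\Sigma-S(Du)):Y\psi=0$. Hence $\Sigma=S(Du)$, and $u$ is a global solution.

\emph{Step 3: the bounds.}
By lower semicontinuity, $u$ satisfies \eqref{ind} with $r=r_\varepsilon$, for every $\varepsilon\in(0,1]$ and every $j$ with $2^j\varepsilon\leq1$. To prove \eqref{macro}, we may dilate $\varphi$ and multiply it by a constant. So we assume $\varphi\in C_c^\infty(B(2))$, $|\varphi|\leq1$ and $|\nabla\varphi|\leq2$.

Fix $t>0$ and $\eta\in(0,1)$. Put $j=\lfloor t/\tau\rfloor$ and $\varepsilon=2^{-j}\eta$. For large $R$ and $y\in B(2R)$,
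$$
2^j(r_\varepsilon+\varepsilon|y|)\leq2^jr_\varepsilon+2\eta R\leq3\eta R .
$$
So \eqref{fluxhyp} holds on $[0,t]$ with $x=0$ and $s=\eta R$. Splitting $[0,t]$ into intervals of length at most $1$, we obtain from Proposition \ref{flux}
$$
\limsup_{R\to\infty}R^{-3}|\Phi(\varphi(\cdot/R);[0,t])|\leq C_N(t+1)\eta .
$$
Since $N$ does not depend on $\eta$, this proves \eqref{macro}.

Next, let $B$ be a ball and $B'$ a larger concentric ball. Choose $\varphi$ with $1_B\leq\varphi\leq1_{B'}$. As $S(Du):Du\geq0$, \eqref{macro} gives
$$
\limsup_{R\to\infty}\fint_{RB}|u(t)|^2\leq\frac{|B'|}{|B|}\,\cE(u_0).
$$
Shrinking $B'$ to $B$, we find $\cE(u(t))\leq\cE(u_0)$.

Finally, let $\|u_0\|_{L^2_\ul}\leq M$. Then every $u_{0,L}$ has property $(1,0,CM^2)$. We apply Proposition \ref{induction} with these parameters, so that $N$ and $\tau$ now depend only on $M$. For $p=3$ we use \eqref{ind} with $j=\lfloor T/\tau\rfloor$. For $p>3$ we use \eqref{poly}, noting that $1/(1-b)=(5p-6)/(2p-6)$. Letting $L\to\infty$ gives \eqref{growth}.
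\end{proof}

\section{Proof of Theorem \ref{unique} and Corollary \ref{cor}}\label{sec5}

\begin{proof}[Proof of Theorem \ref{unique}]
Let $u$ and $v$ be uniformly local solutions. Fix $T$, and let $\Lambda$ bound $\sup_x\cA(B(x,1);[0,T])$ for both of them. We prove \eqref{stab} with a constant that depends only on $\Lambda$ and $T$. This implies uniqueness. Then $u$ and $v$ are the solutions of Theorem \ref{exist}, so \eqref{growth} bounds $\Lambda$ in terms of $M$ and $T$, and the theorem follows. Below, $C$ may depend on $\Lambda$.

Put
\begin{gather*}
w=u-v,\qquad K=1+|Du|+|Dv|,\\
W=S(Du)-S(Dv),\qquad H=w\otimes u+v\otimes w-W .
\end{gather*}
Then $w_t+\Div H+\nabla\cN_1H+\cG_1H=0$. The balls $B_m=B(m,1)$, $m\in\Z^3$, cover $\R^3$. For $I=[t_0,t_0+\tau]\subset[0,T]$ with $\tau\leq1$, define
$$
z(m)^2=\sup_{t\in I}\int_{B_m}|w|^2+\int_I\int_{B_m}K^{p-2}|Dw|^2,\qquad z_0(m)=\|w(t_0)\|_{L^2(B_m)} .
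$$
The sequence $z$ is bounded, because $|Dw|\leq K$. By \eqref{korn}, the norms of $u$, $v$, $\nabla u$, $\nabla v$ and $K$ in $L^p(B_m\times I)$ are at most $C$.

Since $K\geq1$, Korn's inequality in $L^2$ and the embedding $L^\infty L^2\cap L^2H^1\subset L^{10/3}$ give $\|w\|_{L^{10/3}(B_m\times I)}\leq Cz(m)$. Hence
\begin{equation}\label{5.1}
\|w\|_{L^p(B_m\times I)}\leq C\tau^\beta z(m),\qquad \beta=\frac1p-\frac3{10}>0 .
\end{equation}
As $\frac1{p'}=\frac{p-2}{2p}+\frac12$, assumption \eqref{S2} yields, on $B_m\times I$,
$$
\|W\|_{L^{p'}}\leq C\|K\|_{L^p}^{\frac{p-2}2}\,\big\|K^{\frac{p-2}2}Dw\big\|_{L^2}\leq Cz(m).
$$
Together with \eqref{5.1} and $2p'\leq p$, this shows that
\begin{equation}\label{5.2}
\|W\|_{L^{p'}(B_m\times I)}+\|H\|_{L^{p'}(B_m\times I)}\leq Cz(m).
\end{equation}

Let $k(m)=(1+|m|)^{-4}$, let $*$ now denote convolution on $\Z^3$, and put $Q=B(m,2)\times I$. The kernel bound for $\cG_1$ gives
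$$
\sup_{B(m,2)}|\cG_1H(t)|\leq C\sum_nk(m-n)\|H(t)\|_{L^1(B_n)} .
$$
The terms $w$, $W$ and $\cN_1H$ on $Q$ involve only balls $B_n$ with $|n-m|\leq6$. So \eqref{near}, \eqref{5.1} and \eqref{5.2} imply
\begin{equation}\label{5.3}
\begin{gathered}
\|w\|_{L^p(Q)}\leq C\tau^\beta(k*z)(m),\\
\|W\|_{L^{p'}(Q)}+\|\cN_1H\|_{L^{p'}(Q)}+\|\cG_1H\|_{L^{p'}(Q)}\leq C(k*z)(m).
\end{gathered}
\end{equation}

As in Lemma \ref{energy}, we may test the equation for $w$ with $\psi w$, where $\psi=\chi(\cdot-m)$. For $t\in I$ this gives
\begin{align*}
&\frac12\int|w|^2\psi\,\Big|_{t_0}^t+\int_{t_0}^t\int W:Dw\,\psi
=\int_{t_0}^t\int\Big(\frac12|w|^2u\cdot\nabla\psi-(w\cdot\nabla v)\cdot w\,\psi\Big)\\
&\qquad+\int_{t_0}^t\int\big((\cN_1H)w-Ww\big)\cdot\nabla\psi-\int_{t_0}^t\int\cG_1H\cdot w\,\psi .
\end{align*}
Since $p\geq3$, the first integral on the right is at most $C\|w\|_{L^p(Q)}^2$. By \eqref{5.3}, the whole right side is at most $C\tau^\beta(k*z)(m)^2$. Using \eqref{S2} on the left and taking square roots, we arrive at
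\begin{equation}\label{5.4}
z\leq C_1\,k*z_0+C_1\tau^{\beta/2}\,k*z\qquad\text{on }\Z^3 .
\end{equation}

There is $C_2$ with $\sum_mk(m)\leq C_2$ and $k*k\leq C_2k$. The second bound holds because one of $|n|$ and $|m-n|$ is at least $|m|/2$. Choose $\tau_0\in(0,1]$ so that $C_1C_2\tau_0^{\beta/2}\leq1/2$. For $\tau\leq\tau_0$, iteration of \eqref{5.4} gives
$$
z\leq C_1\sum_{i=0}^{l-1}2^{-i}\,k*z_0+2^{-l}\sup_mz(m)\qquad\text{for every }l\geq1 .
$$
Since $z$ is bounded, $z\leq2C_1k*z_0$. The number $\tau_0$ depends only on $\Lambda$. Applying this estimate on $\lceil T/\tau_0\rceil$ consecutive intervals, and using $k*k\leq C_2k$ each time, we obtain \eqref{stab}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
A time translate of a uniformly local solution is again such a solution, so uniqueness gives the semigroup property. The Lipschitz bound follows from \eqref{stab}, since $k$ is summable. By uniqueness, the map $u_0\mapsto u(t)$ commutes with spatial translations. Being Lipschitz on bounded sets, it maps precompact sets to precompact sets, which proves (2). Statement (3) follows from \eqref{stab} and the bound $\sum_{|n|\geq L/4}k(n)\leq C/L$ when $L$ is large, and from the Lipschitz bound otherwise.
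\end{proof}

\end{document}
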